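\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\C}{{\mathsf C}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\V}{{\mathsf V}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\boL}{{\mathbb L}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ilim}{\varprojlim\nolimits}
\newcommand{\dlim}{\varinjlim\nolimits}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Br}{Bar}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
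\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cotilting contramodules and Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the class of Grothendieck categories under the tilting-cotilting correspondence. The heart of a big $n$-cotilting object in a cocomplete abelian category $\B$ with a projective generator is a Grothendieck category if and only if direct limits in $\B$ have finite homological dimension. We show that this always happens when $\B$ is locally $\aleph_d$-presentable for a finite~$d$. In particular, every cotilting contramodule over a topological ring with a countable base of neighborhoods of zero is pure-injective and has a Grothendieck heart. We also characterize the cotilting classes in these categories by closure properties. The main tool is a criterion for pure-injectivity in terms of a single higher derived limit.
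\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic facts of infinite-dimensional tilting theory is that cotilting modules are pure-injective. This was proved by Bazzoni~\cite{Baz} in injective dimension one and by \v S\v tov\'\i\v cek~\cite{St06} in general. It implies that cotilting classes are closed under direct limits, and it is the reason why the heart of a cotilting t-structure is a Grothendieck category~\cite[Theorem~6.2]{St14}. A version for $1$-cotilting objects in Grothendieck categories is due to \v Coupek and \v S\v tov\'\i\v cek~\cite{CS}.

Positselski and \v S\v tov\'\i\v cek~\cite{PS} showed that the natural setting for cotilting theory is wider. Their correspondence matches a complete abelian category $\A$, having an injective cogenerator $W$ and an $n$-tilting object $T$, with a cocomplete abelian category $\B$ in which $T$ is a projective generator and $W$ is $n$-cotilting. In their main examples $\A$ is a Grothendieck category and $\B$ is the category of contramodules over a topological ring.

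The structural results of \cite[Section~9]{PS} go from $\A$ to~$\B$. In the other direction, it is asked after \cite[Corollary~9.2]{PS} whether $\A$ is at least locally presentable when $\B$ is. By~\cite{PS19}, direct limits are exact in $\A$ precisely when $W$ is pure-injective in a categorical sense. However, the proofs of pure-injectivity quoted above take place in categories with exact direct limits, and direct limits of contramodules fail to be exact already over the $p$-adic integers.

\medskip

Our first result says which categories $\B$ correspond to Grothendieck categories. \emph{The category $\A$ is Grothendieck if and only if the functors of direct limit in $\B$ have finite homological dimension} (Theorem~\ref{main-thm}). This condition does not mention~$W$. So the cotilting objects of a given category $\B$ are either all pure-injective, or none of them is.

Our second result is that the condition is automatic for a large class of categories. \emph{If $\B$ is locally $\aleph_d$-presentable for some integer $d\ge0$, then every cotilting object of $\B$ is pure-injective and has a Grothendieck heart} (Theorem~\ref{contra-thm}). This applies to contramodules over any topological ring with a countable base of neighborhoods of zero, or with a base of cardinality less than~$\aleph_\omega$. For such categories it answers the question from~\cite{PS}, with a stronger conclusion. No coherence conditions and no additional set-theoretic axioms are used. We do not know how to treat arbitrary topological rings whose bases have cardinality $\aleph_\omega$ or more. For them we only have the criterion of Theorem~\ref{main-thm}.

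The third result is a description of the cotilting classes in the categories covered by the first two (Theorem~\ref{classes-thm}). They are the resolving classes of finite resolution dimension which are closed under products and direct limits, and on which direct limits are exact. For modules, compare~\cite[Chapter~15]{GT}.

\medskip

The results on pure-injectivity come from one statement about an object $W$ of an arbitrary additive category with products. If $W$ is not pure-injective, then for \emph{every} $k\ge1$ there is a direct system $(Q_i)$ of powers of $W$ with $\ilim^k\Hom(Q_i,W)\ne0$ (Theorem~\ref{criterion-thm}). Thus any finite bound on the failure of exactness is as good as exactness itself. This also gives a short new proof of the Bazzoni--\v S\v tov\'\i\v cek theorem, which does not use the cogeneration axiom (Remark~\ref{modules-rem}).

The ingredients are classical. The relation between pure-injectivity and vanishing of derived limits goes back to Jensen~\cite{Jen}, and that between derived limits and the cardinals $\aleph_d$ to Goblot, Mitchell and Osofsky~\cite{Gob,Mit,Oso}. The decomposition problem on a product of $k$ sets which occurs in the proof is an additive analogue of the one in Kuratowski's characterization of the alephs~\cite{Kur}. We handle it by an elementary case of the polarized partition relations of Erd\H os and Rado~\cite{ER}.

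\section{Derived Inverse Limits and Pure-Injectivity}

The aim of this section is to prove the criterion just stated. All direct and inverse systems in this paper are indexed by directed posets.

Let $\C$ be an additive category with set-indexed products. For an object $W\in\C$, a set $\Lambda$ and an element $x\in\Lambda$, we denote by $\iota_x\colon W\rarrow W^\Lambda$ the inclusion of the $x$-th factor. Following~\cite{PS19}, we call $W$ \emph{pure-injective} if for every set $\Lambda$ there is a morphism $s\colon W^\Lambda\rarrow W$ such that $s\iota_x=1_W$ for all $x\in\Lambda$. For modules over a ring this agrees with the usual notion~\cite[Theorem~7.1]{JL}.

The derived limits $\ilim^pM$ of an inverse system of abelian groups $M=(M_i)_{i\in I}$ are the cohomology groups of the standard complex with the terms $\prod_{i_0\le\dots\le i_p}M_{i_0}$. We say that $M$ is \emph{acyclic} if they vanish for $p>0$. Given an abelian group $H$ and a nonempty upward closed subset $U\subset I$, let $H_U$ be the inverse system which is constant with the value $H$ on $U$ and is zero elsewhere.

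\begin{lem} \label{acyclic-lem}
Any product $\prod_\alpha(H_\alpha)_{U_\alpha}$ of inverse systems of this form is acyclic, and its limit is $\prod_\alpha H_\alpha$.
\end{lem}

\begin{proof}
The standard complex commutes with products, so we may consider a single system $H_U$. The subset $U$ is cofinal in~$I$. Restriction to a cofinal subset does not change derived limits~\cite[Theorem~B]{Mit}, and a constant system on a directed poset is acyclic.
\end{proof}

\begin{lem} \label{partition-lem}
Let $\chi$ be an infinite cardinal and $\Lambda_1$,~\dots, $\Lambda_k$ be sets whose cardinalities $\lambda_m$ are regular and satisfy $\lambda_1>\chi$ and $\lambda_{m+1}>2^{\lambda_m}$. Then every function on $\Lambda_1\times\dots\times\Lambda_k$ taking at most $\chi$ values is constant on a subset $Y_1\times\dots\times Y_k$ with $Y_m\subset\Lambda_m$ and $|Y_m|=\lambda_m$.
\end{lem}

\begin{proof}
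For $k=1$ this follows from regularity of~$\lambda_1$. For $k>1$, fixing the last coordinate gives a function on $\Lambda_1\times\dots\times\Lambda_{k-1}$. There are at most $\chi^{\lambda_{k-1}}=2^{\lambda_{k-1}}<\lambda_k$ such functions. Hence one of them occurs for all elements of a subset $Y_k\subset\Lambda_k$ of cardinality~$\lambda_k$. Apply the induction hypothesis to this function.
\end{proof}

\begin{thm} \label{criterion-thm}
Let\/ $\C$ be an additive category with products, $W\in\C$ be an object, and $k\ge1$ be an integer. Suppose that
$$
 \ilim^k_{i\in I}\Hom_\C(Q_i,W)=0
$$
for every direct system $(Q_i)_{i\in I}$ whose terms are products of copies of~$W$. Then $W$ is pure-injective.
\end{thm}

\begin{proof}
Put $R=\Hom_\C(W,W)$ and fix an infinite cardinal~$\kappa$. We will construct a morphism $s\colon W^\kappa\rarrow W$ with $s\iota_x=1_W$ for all $x\in\kappa$. Choose sets $\Lambda_1$,~\dots, $\Lambda_k$ as in Lemma~\ref{partition-lem} for $\chi=\kappa+|R|$, and let $\Lambda$ be their product. For a subset $J\subset\{1,\dots,k\}$ we denote the complement by $J'$ and put $\Lambda_J=\prod_{m\in J}\Lambda_m$.

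Let $I$ be the set of all tuples $F=(F_1,\dots,F_k)$ of finite subsets $F_m\subset\Lambda_m$, ordered by inclusion. The objects
$$
 Q_F=W^{(\Lambda_1\setminus F_1)\times\dots\times(\Lambda_k\setminus F_k)}
$$
form a direct system with respect to the projections. We first compute the $k$-th derived limit of $\Hom_\C(Q_F,W)$.

Put $F_J=\prod_{m\in J}F_m$, view $F_J\times\Lambda_{J'}$ as a subset of $\Lambda$, and set
$$
 G^J_F=\Hom_\C(W^{F_J\times\Lambda_{J'}},W).
$$
An inclusion of sets $Y\subset Y'$ induces the morphism of extension by zero $W^Y\rarrow W^{Y'}$. Restriction along these morphisms makes each $G^J$ an inverse system over $I$, and it defines morphisms $G^J\rarrow G^{J\cup\{m\}}$ forming a commutative cube. Putting $G^p=\bigoplus_{|J|=p}G^J$ and inserting the usual signs, we obtain a complex of inverse systems
\begin{equation} \label{cube}
 0\rarrow\Hom_\C(Q_F,W)\rarrow G^0_F\rarrow G^1_F\rarrow\dotsb\rarrow G^k_F\rarrow0.
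\end{equation}
Here the first map is induced by the projection $W^\Lambda\rarrow Q_F$.

The complex~\eqref{cube} is exact. To see this, fix $F$ and split $\Lambda$ into the $2^k$ subsets
$$
 P_S=\{\,x\in\Lambda\mid x_m\in F_m\text{ if and only if }m\in S\,\},
 \qquad S\subset\{1,\dots,k\}.
$$
The set $F_J\times\Lambda_{J'}$ is the union of the $P_S$ with $S\supset J$. So $G^\bullet_F$ is the direct sum over $S$ of complexes having one copy of $\Hom_\C(W^{P_S},W)$ for each $J\subset S$. For $S\ne\varnothing$ this is the total complex of a cube of identity maps, which is contractible. For $S=\varnothing$ it is the group $\Hom_\C(Q_F,W)$ placed in degree zero.

As the set $F_J$ is finite, we have $G^J_F=\prod_{x\in F_J}\Hom_\C(W^{\Lambda_{J'}},W)$. Hence $G^J$ is the product over $x\in\Lambda_J$ of the systems $\Hom_\C(W^{\Lambda_{J'}},W)_{U_x}$, where $U_x=\{F\mid x\in F_J\}$. By Lemma~\ref{acyclic-lem}, \eqref{cube} is an acyclic resolution, and $\ilim^k\Hom_\C(Q_F,W)$ is the cokernel of the map
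\begin{equation} \label{top-map}
 \bigoplus_{m=1}^k\ \prod_{x\in\Lambda_{\{m\}'}}\Hom_\C(W^{\Lambda_m},W)\rarrow R^\Lambda.
\end{equation}
On the $m$-th summand, up to sign, this map takes a family $(s_x)$ to the function whose value at the point $(x,y)\in\Lambda_{\{m\}'}\times\Lambda_m=\Lambda$ is $s_x\iota_y$.

By assumption, \eqref{top-map} is surjective. So the constant function $1_W$ on $\Lambda$ can be written as $\varphi_1+\dots+\varphi_k$, where $\varphi_m$ comes from the $m$-th summand. By Lemma~\ref{partition-lem}, the function $(\varphi_1,\dots,\varphi_k)\colon\Lambda\rarrow R^k$ has a constant value $(r_1,\dots,r_k)$ on a subset $Y_1\times\dots\times Y_k$. Shrinking the sets $Y_m$, we may assume that all of them have cardinality~$\kappa$. Clearly, $r_1+\dots+r_k=1_W$.

For each $m$, choose a point $x\in\prod_{l\ne m}Y_l$. There is a morphism $s_x\colon W^{\Lambda_m}\rarrow W$ with $s_x\iota_y=\varphi_m(x,y)$ for all $y\in\Lambda_m$. Restricting it to $W^{Y_m}\cong W^\kappa$, we obtain a morphism $t_m\colon W^\kappa\rarrow W$ with $t_m\iota_y=r_m$ for all $y\in\kappa$. Now $s=t_1+\dots+t_k$ has the required property.
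\end{proof}

\section{Homological Dimension of Direct Limits}

In this section we give sufficient conditions for the vanishing required in Theorem~\ref{criterion-thm}.

\subsection{Categories with a projective generator}
Let $\B$ be a cocomplete abelian category with a projective generator. Such a category has exact products. Let $I$ be a directed poset. For a projective object $P\in\B$ and an index $i\in I$, let $P_{\ge i}\in\B^I$ be the direct system which is constant with the value $P$ on the indices $j\ge i$ and is zero elsewhere. We call the coproducts of such systems \emph{free}. Free systems are projective in $\B^I$, and every direct system is a quotient of a free one. Hence the left derived functors $\boL_p\dlim\colon\B^I\rarrow\B$ are defined.

We say that \emph{direct limits in $\B$ have homological dimension $\le d$} if $\boL_p\dlim=0$ for all $p>d$ and all directed posets~$I$.

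\begin{lem} \label{vanishing-lem}
Let $W\in\B$ be an object of injective dimension $\le n$. Let $Q\in\B^I$ be a direct system such that\/ $\Ext^p_\B(Q_i,W)=0$ for all $i\in I$ and $p>0$, and\/ $\boL_p\dlim Q=0$ for all $p>d$. Then $\ilim^k\Hom_\B(Q_i,W)=0$ for all $k>d+n$.
\end{lem}

\begin{proof}
Choose a resolution $P_\bullet\rarrow Q$ by free systems. Its value at each $i\in I$ is a projective resolution of~$Q_i$. By the Ext vanishing, $\Hom_\B(P_\bullet,W)$ is therefore a right resolution of the inverse system $\Hom_\B(Q,W)$. Its terms are acyclic by Lemma~\ref{acyclic-lem}. Putting $L_\bullet=\dlim P_\bullet$, we get
$$
 \ilim^k\Hom_\B(Q_i,W)\cong H^k\Hom_\B(L_\bullet,W).
$$
The complex $L_\bullet$ consists of projective objects and is exact in the degrees $>d$. So for $k>d$ the right-hand side is $\Ext_\B^{k-d}(\coker(L_{d+1}\to L_d),W)$, which vanishes for $k-d>n$.
\end{proof}

\begin{thm} \label{self-orthogonal-thm}
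Suppose that direct limits in\/ $\B$ have finite homological dimension. Let $W\in\B$ be an object of finite injective dimension such that\/ $\Ext_\B^p(W^\Lambda,W)=0$ for all $p>0$ and all sets~$\Lambda$. Then $W$ is pure-injective.
\end{thm}

\begin{proof}
By Lemma~\ref{vanishing-lem}, the assumption of Theorem~\ref{criterion-thm} holds for large~$k$.
\end{proof}

\begin{rem} \label{modules-rem}
For the category of modules over a ring one can take $d=0$. Theorem~\ref{self-orthogonal-thm} then contains the main results of~\cite{Baz} and~\cite{St06}. It uses only the first two of the three axioms of a cotilting module, and it does not require the left Ext-orthogonal class of $W$ to be closed under products.
\end{rem}

\subsection{The bar complex}
For a direct system $Q=(Q_i)_{i\in I}$ in a cocomplete abelian category, we denote by $\Br(Q)$ the usual complex with the terms
$$
 \Br_p(Q)=\coprod_{i_0\le\dots\le i_p}Q_{i_0}.
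$$
One has $H_0\Br(Q)=\dlim Q$. For any object $W$, the complex $\Hom(\Br(Q),W)$ is the standard complex of the inverse system $\Hom(Q_i,W)$.

\begin{lem} \label{bar-lem}
Let $d\ge0$ be an integer and\/ $\C$ be a cocomplete abelian category in which $\aleph_d$-directed colimits are exact. Then $H_p\Br(Q)=0$ for all direct systems $Q$ in\/ $\C$ and all $p>d$.
\end{lem}

\begin{proof}
Assume first that $|I|<\aleph_d$. Then $\ilim^p=0$ for $p>d$ on inverse systems of abelian groups over~$I$. For $d\ge1$ this is Goblot's theorem (\cite{Gob}, see also~\cite{Mit}), and for $d=0$ it holds since $I$ has a greatest element. In other words, the constant inverse system $\Z$ has projective dimension~$\le d$.

This system has the standard resolution $Z_\bullet$ by direct sums of representable functors, $Z_p=\bigoplus_{i_0\le\dots\le i_p}\Z[\Hom_I({-},i_0)]$. By the bound on the projective dimension, there are morphisms $h\colon Z_p\rarrow Z_{p+1}$ for $p\ge d$ such that $\partial h+h\partial$ is the identity on $Z_p$ for $p>d$. The additive functor ${-}\otimes_IQ$, which preserves coproducts and takes $\Z[\Hom_I({-},i)]$ to $Q_i$, transforms $Z_\bullet$ into $\Br(Q)$. Applying it to $h$ proves the assertion.

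An arbitrary directed poset is the $\aleph_d$-directed union of its directed subposets of cardinality $<\aleph_d$. The complex $\Br(Q)$ is the colimit of the corresponding bar complexes, and this colimit commutes with homology.
\end{proof}

The lemma applies to every locally $\aleph_d$-presentable abelian category, since in such a category $\aleph_d$-directed colimits commute with finite limits~\cite[Proposition~1.59]{AR}.

\subsection{Categories with an injective cogenerator}
We will use the following result of Positselski and \v S\v tov\'\i\v cek.

\begin{thm}[\cite{PS19}] \label{ab5-thm}
Let\/ $\A$ be a complete abelian category with an injective cogenerator~$W$. Then direct limits are exact in\/ $\A$ if and only if $W$ is pure-injective.
\end{thm}

A category $\A$ as in this theorem has exact coproducts, so the functors $H_p\Br$ serve as the derived functors of the direct limit in~$\A$. It turns out that their homological dimension is either zero or infinite.

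\begin{cor} \label{gap-cor}
Let\/ $\A$ be a complete abelian category with an injective cogenerator. If there is an integer $k\ge1$ such that $H_k\Br(Q)=0$ for all direct systems $Q$ in\/ $\A$, then direct limits are exact in\/~$\A$. In particular, a locally $\aleph_d$-presentable abelian category with an injective cogenerator is a Grothendieck category.
\end{cor}

\begin{proof}
For an injective cogenerator $W$ we have
$$
 \ilim^k\Hom_\A(Q_i,W)\cong\Hom_\A(H_k\Br(Q),W).
$$
So the first assertion follows from Theorems~\ref{criterion-thm} and~\ref{ab5-thm}. For the second one, take $k=d+1$ and use Lemma~\ref{bar-lem}.
\end{proof}

\section{Cotilting Hearts Which are Grothendieck Categories}

We start by recalling what we need from~\cite{PS}. Let $\B$ be a cocomplete abelian category with a projective generator~$T$. An object $W\in\B$ is \emph{$n$-cotilting} if
\begin{enumerate}
\item[(i*)] its injective dimension is at most $n$;
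\item[(ii*)] $\Ext^p_\B(W^\Lambda,W)=0$ for all $p>0$ and all sets $\Lambda$;
\item[(iii*)] the zero object is the only $Y\in\D(\B)$ with $\Hom_{\D(\B)}(Y,W[p])=0$ for all $p\in\Z$.
\end{enumerate}
Its \emph{cotilting class} is
$$
 \E={}^\perp W=\{\,X\in\B\mid\Ext^p_\B(X,W)=0\text{ for all }p>0\,\}.
$$
In the presence of (i*) and (ii*), condition (iii*) holds if and only if every object of ${}^\perp W$ embeds into a power of $W$ \cite[Theorem~4.6]{PS}.

Let $W$ be $n$-cotilting, and let $\A\subset\D^{\mathsf b}(\B)$ be the heart of the associated t-structure. Then $\A$ is complete and cocomplete, $W$ is an injective cogenerator of $\A$, and $T$ is an $n$-tilting object of $\A$ \cite[Corollary~4.12]{PS}. In particular, $T$ has projective dimension $\le n$ in~$\A$. Moreover, the following holds by \cite[Section~3, Lemma~5.3 and Remark~5.4]{PS}.
\begin{enumerate}
\item[(a)] One has $\E=\A\cap\B=\{X\in\A\mid\Ext_\A^p(T,X)=0\text{ for }p>0\}$. A short sequence in $\E$ is exact in $\A$ if and only if it is exact in~$\B$.
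\item[(b)] The class $\E$ is closed under products and coproducts both in $\A$ and in~$\B$, so these operations agree on~$\E$. They preserve short exact sequences in~$\E$.
\item[(c)] In the category $\A$, every object of $\E$ is a quotient of a copower of~$T$.
\end{enumerate}

\begin{lem} \label{comparison-lem}
\textup{(1)} For any direct system $Q$ in\/ $\E$, one has\/ $\boL_p\dlim Q\cong H_p\Br(Q)$, where both sides are computed in\/~$\B$. \par
\textup{(2)} If these objects vanish for all such $Q$ and all $p>d$, then direct limits in\/ $\B$ have homological dimension $\le d+n$.
\end{lem}

\begin{proof}
Part~(1): the class $\E\subset\B$ contains the projective objects and is closed under kernels of epimorphisms. So a free resolution of $Q$ is spliced from short exact sequences of direct systems in~$\E$. By~(b), the functor $\Br$ takes these to short exact sequences of complexes. The augmented complex $\Br(P_{\ge i})\rarrow P$ is contractible, because the poset $\{j\mid j\ge i\}$ has a least element. Hence the augmented bar complex of any free system is contractible. Since $H_0\Br=\dlim$, the assertion follows by dimension shifting.

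Part~(2): by~(i*), the $n$-th syzygy in a free resolution of any direct system in $\B$ is a direct system in~$\E$.
\end{proof}

\begin{thm} \label{main-thm}
Let\/ $\B$ be a cocomplete abelian category with a projective generator, $W\in\B$ be an $n$-cotilting object, $\E$ be its cotilting class, and\/ $\A$ be its heart. Then the following conditions are equivalent:
\begin{enumerate}
\item $\A$ is a Grothendieck category;
\item direct limits are exact in\/ $\A$;
\item $\E$ is closed under direct limits in\/ $\B$, and the direct limits of short exact sequences in\/ $\E$ are exact;
\item direct limits in\/ $\B$ have homological dimension $\le n$;
\item direct limits in\/ $\B$ have finite homological dimension;
\item $W$ is pure-injective in\/ $\B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)~$\Longrightarrow$~(2) holds by definition.

(2)~$\Longrightarrow$~(3): let $Q$ be a direct system in~$\E$. By~(b), the complex $\Br(Q)$ has terms in $\E$ and is the same whether formed in $\A$ or in~$\B$. By Lemma~\ref{bar-lem} for $d=0$, it is a left resolution in $\A$ of the direct limit $X$ of $Q$ in~$\A$. Thus $X$ and all the objects of cycles in this resolution admit infinite left resolutions by objects of~$\E$. Since $T$ has finite projective dimension, dimension shifting and~(a) show that they belong to~$\E$. By~(a) again, the sequence $\Br(Q)\rarrow X\rarrow0$ is exact in~$\B$. So the direct limit of $Q$ in $\B$ is $X\in\E$, and $\boL_1\dlim Q=0$ by Lemma~\ref{comparison-lem}(1).

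(3)~$\Longrightarrow$~(4): under~(3), a free resolution of a direct system in $\E$ remains exact after passing to the direct limit. Apply Lemma~\ref{comparison-lem}(2) with $d=0$.

(4)~$\Longrightarrow$~(5) is trivial, and (5)~$\Longrightarrow$~(6) follows from Theorem~\ref{self-orthogonal-thm}.

(6)~$\Longrightarrow$~(1): the powers of $W$ in $\A$ and in $\B$ agree, so $W$ is pure-injective in~$\A$. By Theorem~\ref{ab5-thm}, direct limits are exact in~$\A$. It remains to find a set of generators. Any object $X\in\A$ embeds into a power of $W$, which by~(c) is a quotient of some copower~$T^{(\Xi)}$. Hence $X$ is a quotient of a subobject $Y\subset T^{(\Xi)}$. By exactness of direct limits, $Y$ is the union of its intersections with the finite subcoproducts. So the subobjects of the finite powers $T^m$ generate~$\A$. They form a set, since a subobject of $T^m$ is determined by the subgroup of $\Hom_\A(T^m,W)$ annihilating it.
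\end{proof}

\begin{cor} \label{correspondence-cor}
The tilting-cotilting correspondence restricts to a bijection between the equivalence classes of
\begin{enumerate}
\item Grothendieck categories with a chosen injective cogenerator and a chosen $n$-tilting object, and
\item cocomplete abelian categories with direct limits of finite homological dimension, with a chosen projective generator and a chosen $n$-cotilting object. \qed
\end{enumerate}
\end{cor}

\begin{cor} \label{all-or-none-cor}
Let\/ $\B$ be the heart of a tilting object in a Grothendieck category. Then every cotilting object of\/ $\B$ is pure-injective, and its heart is again a Grothendieck category.
\end{cor}

\begin{proof}
Condition~(5) of Theorem~\ref{main-thm} holds by the implication (1)~$\Longrightarrow$~(5), and it does not depend on the cotilting object.
\end{proof}

\section{Cotilting Contramodules}

We now show that no hypothesis on direct limits is needed when the presentability rank of $\B$ is below~$\aleph_\omega$.

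By a \emph{topological ring} we mean a complete, separated topological ring $\fR$ in which open right ideals form a base of neighborhoods of zero. A left $\fR$-contramodule is a set in which the sums $\sum_xr_xc_x$ are defined for all families $r_x\in\fR$ converging to zero, subject to associativity and unitality. The category $\fR\contra$ is abelian and cocomplete, with the projective generator~$\fR$. If $\kappa$ is an uncountable regular cardinal and $\fR$ has a base of neighborhoods of zero of cardinality less than $\kappa$, then $\fR\contra$ is locally $\kappa$-presentable. See \cite[\S6.2]{PS} for these facts.

\begin{thm} \label{contra-thm}
Let\/ $\B$ be a locally $\aleph_d$-presentable abelian category with a projective generator, where $d\ge0$ is an integer. Then all the conditions of Theorem~\textup{\ref{main-thm}} hold for every $n$-cotilting object $W\in\B$.

In particular, if a topological ring\/ $\fR$ has a base of neighborhoods of zero of cardinality less than $\aleph_\omega$, then every cotilting\/ $\fR$-contramodule is pure-injective, and its heart is a Grothendieck category.
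\end{thm}

\begin{proof}
By Lemmas~\ref{bar-lem} and~\ref{comparison-lem}, direct limits in $\B$ have homological dimension at most $d+n$. This is condition~(5).
\end{proof}

Together with \cite[Corollary~5.6]{PS}, this shows that any cotilting contramodule over such a ring induces an equivalence $\D(\fR\contra)\simeq\D(\A)$ with the derived category of a Grothendieck category. We record two consequences for the cotilting class itself.

\begin{cor}
In the setting of Theorem~\textup{\ref{contra-thm}}, every object of\/ $\B$ has a cover with respect to any cotilting class.
\end{cor}

\begin{proof}
A cotilting class is the left class of a complete cotorsion pair \cite[Theorem~4.6]{PS}, so it is precovering. By Theorem~\ref{contra-thm} it is closed under direct limits. In a locally presentable category, a precovering class closed under direct limits is covering~\cite[Theorem~2.7]{PR}.
\end{proof}

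For an open right ideal $\fU\subset\fR$ and a contramodule $X$, let $\fU\rightthreetimes X$ be the set of all sums $\sum_jr_jx_j$ with $x_j\in X$ and $r_j\in\fU$ converging to zero. One calls $X$ \emph{separated} if the intersection of these subgroups vanishes.

\begin{cor}
If\/ $\fR$ has a countable base of neighborhoods of zero, then every cotilting class in\/ $\fR\contra$ consists of separated contramodules.
\end{cor}

\begin{proof}
Let $X\in\E$. The natural morphism $X^{(\omega)}\rarrow X^\omega$ is a monomorphism in the Grothendieck category~$\A$. By~(a), its cokernel in $\A$ lies in $\E$, and so it is a monomorphism of contramodules as well.

Let $\fU_0\supset\fU_1\supset\dotsb$ be a base of open right ideals, and suppose that $x\in X$ lies in all the subgroups $\fU_m\rightthreetimes X$. Write $x=\sum_jr_{mj}x_{mj}$ with $r_{mj}\in\fU_m$. The double family $(r_{mj})$ converges to zero, so the element $y=\sum_{m,j}r_{mj}\iota_m(x_{mj})\in X^{(\omega)}$ is defined, where $\iota_m$ are the coproduct inclusions. All its components are equal to~$x$. Let $\sigma$ be the shift endomorphism of $X^{(\omega)}$. Then $y-\sigma(y)$ and $\iota_0(x)$ have the same components, hence they are equal. The summation morphism $\Sigma\colon X^{(\omega)}\rarrow X$ satisfies $\Sigma\sigma=\Sigma$, and applying it gives $x=0$.
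\end{proof}

\section{Cotilting Classes}

Here we prove that the closure properties obtained above characterize cotilting classes. This also gives a way to construct cotilting objects in categories which may have no nonzero injectives.

A class $\E\subset\B$ is \emph{resolving} if it contains the projective objects and is closed under direct summands, extensions and kernels of epimorphisms. We call it \emph{$n$-resolving} if, in addition, $X\in\E$ whenever there is an exact sequence
$$
 0\rarrow X\rarrow E_{n-1}\rarrow\dotsb\rarrow E_0\rarrow Y\rarrow0
$$
in $\B$ with all $E_i\in\E$. For $n=0$ this means that $\E=\B$.

\begin{thm} \label{classes-thm}
Let\/ $\B$ be a locally presentable abelian category with a projective generator. A class\/ $\E\subset\B$ is the cotilting class of a pure-injective $n$-cotilting object if and only if
\begin{enumerate}
\item $\E$ is $n$-resolving and closed under products, and
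\item $\E$ is closed under direct limits, and the direct limits of short exact sequences in\/ $\E$ are exact.
\end{enumerate}
If\/ $\B$ is locally $\aleph_d$-presentable for an integer $d$, or has direct limits of finite homological dimension, then these are all the $n$-cotilting classes in\/~$\B$.
\end{thm}

We will use the following general results. The complexes over $\B$ form a combinatorial model category whose weak equivalences are the quasi-isomorphisms, in which all objects are fibrant and the cofibrant ones are the homotopy projective complexes of projective objects~\cite{PS22}. Hence we can view $\D(\B)$ as a presentable stable $\infty$-category. A diagram in it indexed by a poset is represented by a projectively cofibrant diagram of complexes, whose ordinary colimit computes the colimit in $\D(\B)$ \cite[\S1.3.4]{Lur}.

By the reflection theorem of Ragimov and Schlank~\cite{RS}, a full subcategory $\V$ of a presentable $\infty$-category that is closed under limits and filtered colimits is presentable and reflective. In the stable case, if $\V$ is also closed under extensions, then it is the coaisle of a t-structure \cite[Proposition~1.2.1.16]{Lur}. This t-structure is accessible and compatible with filtered colimits, so its heart is a Grothendieck category \cite[Proposition~1.4.4.13 and Remark~1.3.5.23]{Lur}.

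Let $\E$ satisfy (1) and~(2). We denote by $\V\subset\D(\B)$ the full subcategory of objects isomorphic to a complex $0\to E^0\to E^1\to\dotsb$ with terms in~$\E$. For any complex $P$, we put $C(P)=\coker(P^{-1}\to P^0)$.

\begin{lem} \label{coaisle-lem}
\textup{(1)} A complex $P$ with terms in\/ $\E$ belongs to\/ $\V$ if and only if it is exact in the negative degrees and $C(P)\in\E$. \par
\textup{(2)} The subcategory\/ $\V$ is closed under extensions, limits and filtered colimits in\/ $\D(\B)$.
\end{lem}

\begin{proof}
Note first that a short exact sequence of complexes $0\to P'\to P\to P''\to0$ with $H^{-1}(P'')=0$ induces, by the snake lemma, an exact sequence
\begin{equation} \label{cokernels}
 0\rarrow C(P')\rarrow C(P)\rarrow C(P'')\rarrow0.
\end{equation}

Part~(1): for the ``if'' part, truncate~$P$. For the converse, recall that two complexes isomorphic in $\D(\B)$ receive quasi-isomorphisms from one complex of projectives. So it suffices to show that, for a quasi-isomorphism $f\colon P'\rarrow P$ of complexes with terms in $\E$, one has $C(P')\in\E$ if and only if $C(P)\in\E$. The mapping cylinder provides a short exact sequence
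$$
 0\rarrow P'\rarrow P\oplus\cone(1_{P'})\rarrow\cone(f)\rarrow0.
$$
Both cones are acyclic complexes with terms in~$\E$. As $\E$ is $n$-resolving, the functor $C$ takes them to objects of~$\E$. The claim now follows from~\eqref{cokernels}.

Part~(2): any distinguished triangle is represented by a short exact sequence of complexes of projectives. So $\V$ is closed under extensions by part~(1) and~\eqref{cokernels}. It is closed under the shift $[-1]$, hence under fibers and pullbacks. Products in $\D(\B)$ are computed termwise, so $\V$ is closed under products, and thus under all limits.

For filtered colimits it suffices to consider diagrams indexed by directed posets. Represent such a diagram in $\V$ by a cofibrant direct system of complexes $P_i$. The $P_i$ have projective terms. By part~(1), the sequences
$$
 \dotsb\rarrow P_i^{-1}\rarrow P_i^0\rarrow C(P_i)\rarrow0
$$
are spliced from short exact sequences in~$\E$. By the assumption on direct limits, the complex $P=\dlim P_i$ has terms in $\E$, is exact in the negative degrees, and satisfies $C(P)\in\E$. Hence $P\in\V$.
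\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes-thm}]
Any $n$-cotilting class satisfies~(1), by (i*) and~(b). When the cotilting object is pure-injective, (2) holds by Theorem~\ref{main-thm}. The final assertion follows from Theorems~\ref{main-thm} and~\ref{contra-thm}.

Conversely, let $\E$ satisfy (1) and~(2). By Lemma~\ref{coaisle-lem} and the results recalled before it, $\V$ is the coaisle of a t-structure on $\D(\B)$ with a Grothendieck heart~$\sH$. A morphism in $\sH$ is a monomorphism exactly when its cone lies in~$\V$. Since $\V[-1]\subset\D^{\ge1}(\B)$, we have $\E\subset\sH$, and short exact sequences in $\E$ are exact in~$\sH$.

Let $Y\in\sH$ be represented by a complex $0\to E^0\to E^1\to\dotsb$ in~$\E$. The cone of the natural morphism $Y\rarrow E^0$ lies in $\V$, so $Y$ is a subobject of $E^0$ in~$\sH$. Therefore an injective cogenerator $W$ of $\sH$ is a direct summand of an object of $\E$, and $W\in\E$.

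The functor $\Hom_\B({-},W)$ is exact on short exact sequences in~$\E$. Applying it to projective resolutions, we get $\E\subset{}^\perp W$. This implies~(i*), as all $n$-th syzygies belong to $\E$, and~(ii*), as $W^\Lambda\in\E$.

Let us show that ${}^\perp W\subset\E$. Given $X\in{}^\perp W$, choose an exact sequence
$$
 0\rarrow E_m\rarrow\dotsb\rarrow E_0\rarrow X\rarrow0
$$
in $\B$ with $E_i\in\E$ and with $m$ minimal. Suppose that $m\ge1$. All objects of cycles in this sequence lie in ${}^\perp W$, so every morphism $E_m\rarrow W$ extends to~$E_{m-1}$. Hence $E_m\rarrow E_{m-1}$ is a monomorphism in $\sH$, and its cone lies in~$\V$. By Lemma~\ref{coaisle-lem}(1), its cokernel in $\B$ belongs to~$\E$. This contradicts the minimality of~$m$. So $m=0$ and $X\in\E$.

Finally, the power $W^\Lambda\in\E$ is a product in $\D(\B)$, hence also in~$\sH$. So any $X\in\E$ admits a morphism to some $W^\Lambda$ which is a monomorphism in~$\sH$. Its cone lies in $\V\subset\D^{\ge0}(\B)$, so it is a monomorphism in~$\B$. This proves~(iii*). Thus $W$ is $n$-cotilting with the cotilting class $\E$, and it is pure-injective by Theorem~\ref{main-thm}.
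\end{proof}

\section{Examples}

\begin{ex}
Let $\B=\Z_p\contra$. The contramodule $W=\Z_p$ is $1$-cotilting, and its heart is the category of $p$-primary torsion abelian groups \cite[Example~5.7]{PS}. The direct limit in $\B$ of the chain of monomorphisms $\Z/p\to\Z/p^2\to\dotsb$ is a $p$-divisible contramodule, hence zero. So direct limits are not exact in $\B$, and by Theorem~\ref{main-thm} their homological dimension is exactly one. In particular, the dichotomy of Corollary~\ref{gap-cor} needs the injective cogenerator.
\end{ex}

\begin{ex}
Let $\B$ be the category opposite to that of vector spaces over a field. The one-dimensional space $W$ is both a projective generator and an injective cogenerator of $\B$. So it is $0$-cotilting, with the heart $\A=\B$. Inverse limits of vector spaces are not exact, so all the conditions of Theorem~\ref{main-thm} fail. Thus some assumption on $\B$ is needed in Theorem~\ref{contra-thm}. In this case Corollary~\ref{gap-cor} recovers the classical fact that none of the functors $\ilim^k$ vanishes on all inverse systems of vector spaces~\cite{Mit}.
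\end{ex}

\begin{ex}
Let $\fR$ have a countable base of neighborhoods of zero. A contramodule is \emph{flat} if the contratensor product with it is an exact functor on discrete right $\fR$-modules. By \cite[Sections~5--7]{PR}, the flat contramodules form a resolving class satisfying condition~(2) of Theorem~\ref{classes-thm}. Consequently, they form an $n$-cotilting class if and only if they are closed under products and every contramodule has flat dimension at most~$n$. When this holds, $\fR\contra$ is the heart of an $n$-tilting object in a Grothendieck category.
\end{ex}

\end{document}
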